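# Form factors of the Haldane–Shastry spin chain at arbitrary temperature and magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the modulus of the matrix element of a local spin operator between any two states of an orthonormal eigenbasis of the spin $1/2$ Haldane–Shastry chain, for any number of sites. The answer is an explicit product times a rational function with a determinant representation. It yields a closed finite formula for the dynamical spin correlation functions at every temperature and magnetic field. It also proves a selection rule for Haldane's motifs, which extends to all the $\mathrm{su}(m|n)$ supersymmetric chains. As an application, we reduce to products all the form factors of the ground state in a magnetic field, and compute its longitudinal correlation function in the thermodynamic limit at all momenta.

## 1. Introduction

The Haldane–Shastry (HS) chain [1, 2] consists of equally spaced spins on a circle, coupled by an inverse-square exchange. Among interacting quantum chains it has an exceptionally simple spectrum. Its Hamiltonian commutes with a Yangian at every finite size [3, 4], and its multiplets are labeled by binary sequences known as motifs. The full spectrum, degeneracies included, is that of a classical vertex model [5]. Carrasco, Finkel, González-López and Rodríguez [6] extended this description to the open supersymmetric chain. In both the closed and the open case it leads to the exact thermodynamics [7, 8].

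The vertex model encodes only the energies. Correlation functions require in addition the form factors, that is, the matrix elements of the local spins between eigenstates. Haldane and Zirnbauer [9] found those of the ground state in zero field. Their result was extended to $\mathrm{su}(n)$ in [10], using Uglov's Gelfand–Tsetlin basis of the spin Sutherland model [11]. In a magnetic field, Talstra and Haldane [12] proposed a selection rule and listed the excitations that contribute at zero temperature. Some of the corresponding weights are known, in particular the longitudinal ones at small momenta [12, 13]. Norms and overlaps of eigenvectors have recently been studied in [14].

At positive temperature one needs the form factors between two *arbitrary* eigenstates. For the nearest-neighbor Heisenberg chain they are given by the determinant formulas of Kitanine, Maillet and Terras [15]. To our knowledge, no counterpart has been available for the HS chain.

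The aim of this paper is to provide it. We use a product of one-site operators $\Gamma$ with two properties. First, its matrix elements between all eigenstates factorize. Second, its inverse is a multiple of an operator of the same form, so that the local spins are bilinear in $\Gamma$. The sum over intermediate states in this bilinear expression can be carried out.

The proof is built on standard tools: the Dunkl operators of [4], the raising operator of Knop and Sahi [16], and Young's orthogonal form for Hecke algebras [17]. Yangian eigenbases were constructed with such tools in [18]. The factorization of $\Gamma$ is a lattice version of Macdonald's Pieri rule [19] in the limit introduced by Uglov [11]. We prove it directly on the chain.

The main result gives the two-spin correlation functions at any temperature, field, distance and time as explicit finite sums over the configurations of the vertex model. It proves a selection rule of the kind proposed in [12], and shows that the dynamical structure factor has compact support at every temperature. For the ground state in a field, it supplies the weights of all the contributing excitations.

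In Section 2 we fix the notation, and in Section 3 we construct the eigenbasis. Section 4 introduces the rational functions that enter the answer, and Section 5 computes the matrix elements of $\Gamma$. The main theorem is stated and proved in Section 6. Section 7 applies it to the ground state in a magnetic field, and Section 8 contains our conclusions.

## 2. The model

Place $N\ge2$ spins $1/2$ at the points $z_j=e^{2\pi ij/N}$, $j=1,\dots,N$, and let $S_{jk}$ exchange the spins at sites $j$ and $k$. The HS Hamiltonian is

$$
H=\frac12\sum_{j<k}\frac{1-S_{jk}}{\sin^2\big(\pi(j-k)/N\big)}=\sum_{j<k}\frac{-2z_jz_k}{(z_j-z_k)^2}\,(1-S_{jk}).
$$

Let $\sigma_j^\pm$ be the raising and lowering operators, $\sigma_j^0=\sigma_j^z/2$, and $S^z=\sum_j\sigma_j^0$. Up to a constant, the antiferromagnetic chain in a field $B$ has Hamiltonian

$$
\mathcal H=-\frac{\pi^2}{N^2}H-BS^z .
$$

We study the Fourier modes

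$$
\Sigma_p^\alpha=\sum_jz_j^{\,p}\sigma_j^\alpha,\qquad \alpha\in\{+,0,-\}\equiv\{1,0,-1\},
$$

and the correlation functions at temperature $T$,

$$
G^\alpha(j,t)=\frac1{\mathcal Z}\operatorname{tr}\Big(e^{-\mathcal H/T}e^{i\mathcal Ht}(\sigma_j^\alpha)^\dagger e^{-i\mathcal Ht}\sigma_N^\alpha\Big),\qquad \mathcal Z=\operatorname{tr}e^{-\mathcal H/T}.
$$

As in [5, 6], a *bond vector* is a sequence $s=(s_1,\dots,s_N)$, here with entries $s_m=\pm1$. Its *motif* has components $\delta_m(s)$, $1\le m<N$, equal to $1$ if $(s_m,s_{m+1})=(-,+)$ and to $0$ otherwise. We shall construct an orthonormal basis $|s\rangle$ such that

$$
H|s\rangle=\sum_{m=1}^{N-1}\delta_m(s)\,m(N-m)\,|s\rangle,\qquad S^z|s\rangle=\frac12\sum_ms_m\,|s\rangle . \tag{2.1}
$$

These eigenvalues are well known, but we need precise control of the basis. The index $m$ is a rapidity and not a site, so $|s\rangle$ is not a product state.

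For $X\subset\{1,\dots,N\}$ we write $X^\pm=\{m\in X:s_m=\pm1\}$. For disjoint sets of numbers $X,Y$ we put

$$
f(X,Y)=\prod_{x\in X,\,y\in Y}\Big(1+\frac1{x-y}\Big).
$$

## 3. Eigenstates

### 3.1 Auxiliary operators

Let $\mathcal C$ be the set of the $N!$ orderings $\xi=(\xi_1,\dots,\xi_N)$ of the points $z_j$. On $\ell^2(\mathcal C)$, let $P_{ij}$ exchange $\xi_i$ and $\xi_j$, and put $P_i=P_{i,i+1}$.

Consider a spin state with $n$ up spins and amplitude $\Psi(X)$ for the set $X$ of their positions. We identify it with the function

$$
\psi(\xi)=\frac{\Psi(\{\xi_1,\dots,\xi_n\})}{\sqrt{n!\,(N-n)!}} .
$$

This is an isometry onto the functions symmetric in the first $n$ and in the last $N-n$ variables. It takes $H$ to

$$
H=\sum_{i<j}\frac{-2\xi_i\xi_j}{(\xi_i-\xi_j)^2}(1-P_{ij}),
$$

which is defined on all of $\ell^2(\mathcal C)$ and commutes with the permutations.

With $\theta_{ij}=\xi_j/(\xi_j-\xi_i)$, define

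$$
d_i=\frac{N+1}2-\sum_{j>i}\theta_{ij}P_{ij}+\sum_{j<i}\theta_{ji}P_{ij},\qquad
(\Phi\psi)(\xi)=\xi_N\,\psi(\xi_N,\xi_1,\dots,\xi_{N-1}).
$$

Up to an affine change and the inversion $\xi\mapsto1/\xi$, the $d_i$ are the derivative-free Dunkl operators of [4]. We use from that reference the fact that they commute with each other. They are self-adjoint because $\bar\theta_{ij}=\theta_{ji}$, and $\Phi$ is unitary.

The identities $\theta_{ij}+\theta_{ji}=1$ and $\xi_i^{-1}P_{ij}\xi_i=(\xi_j/\xi_i)P_{ij}$ give, term by term,

$$
P_id_{i+1}-d_iP_i=1,\qquad [P_i,d_j]=0\quad(j\ne i,i+1), \tag{3.1}
$$

$$
\Phi d_{i+1}=d_i\Phi\quad(i \bmod N),\qquad \Phi P_{i+1}=P_i\Phi\quad(i\le N-2),\qquad \Phi^2P_1=P_{N-1}\Phi^2, \tag{3.2}
$$

$$
\Phi^{-1}H\Phi=\xi_1^{-1}H\xi_1=H+N+1-2d_1 . \tag{3.3}
$$

Since $\sum_{j\ne i}\theta_{ij}=(N-1)/2$ on $\mathcal C$, the constant function is an eigenvector of $d_i$ with eigenvalue $i$.

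### 3.2 Spectrum of the auxiliary operators

Call *arrangement* a permutation $\tau=(\tau_1,\dots,\tau_N)$ of $(1,\dots,N)$. Its motif is defined by $\delta_m(\tau)=1$ if $m+1$ precedes $m$ in $\tau$, and $\delta_m(\tau)=0$ otherwise. A *class* is the set of arrangements with a given motif.

The arrangements in a class are the linear extensions of a partial order. They are therefore connected by *swaps*, meaning exchanges of two neighboring entries that are not consecutive integers.

Suppose that $d_iv=\tau_iv$ for all $i$. By (3.2), $\Phi v$ is a joint eigenvector with arrangement $(\tau_2,\dots,\tau_N,\tau_1)$. We call this move the *rotation* of the value $\tau_1$. Rotating the value $k$ changes the motif by

$$
\delta_k\mapsto\delta_k+1,\qquad\delta_{k-1}\mapsto\delta_{k-1}-1, \tag{3.4}
$$

where the indices $0$ and $N$ are ignored.

Next put $c=1/(\tau_{i+1}-\tau_i)$. By (3.1), the vector $(P_i-c)v$ satisfies the eigenvalue equations with $\tau_i$ and $\tau_{i+1}$ exchanged. It is thus orthogonal to $v$, and its squared norm is $(1-c^2)\|v\|^2$. Hence every swap produces a nonzero eigenvector.

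Every arrangement can be brought to $(1,\dots,N)$ by swaps and inverse rotations. Indeed, let $k$ be the smallest index with $\delta_k=1$. Then $k$ comes after $k+1$, and after $k-1$ if $k>1$, so the class contains an arrangement ending in $k$. Moving $k$ to the front lowers $\sum_m m\delta_m$, and we can iterate.

Starting from the constant function, we thus reach all $N!$ arrangements. The joint spectrum of the $d_i$ is therefore simple, with an orthonormal eigenbasis $v_\tau$. Its phases can be chosen so that

$$
P_iv_\tau=c\,v_\tau+\sqrt{1-c^2}\;v_{\tau'},\qquad c=\frac1{\tau_{i+1}-\tau_i}, \tag{3.5}
$$

where $\tau'$ is $\tau$ with the entries $i,i+1$ exchanged. This is Young's orthogonal form [17]. To obtain it, fix one vector in each class and transport it along reduced words. Such words never leave the class, and the result does not depend on the word because the operators $P_i-(d_{i+1}-d_i)^{-1}$ obey the braid relations.

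We now show that

$$
Hv_\tau=\sum_m\delta_m(\tau)\,m(N-m)\,v_\tau . \tag{3.6}
$$

Let $H'$ be the operator defined by the right-hand side. It commutes with the $P_i$ by (3.5). By (3.4) it also satisfies (3.3), since $k(N-k)-(k-1)(N-k+1)=N+1-2k$. So $H-H'$ commutes with the permutations and with $\Phi$, hence with every $\xi_i$. It is therefore multiplication by a permutation-invariant function, that is, by a constant. This constant is zero, as both operators annihilate the constant function.

Finally, a rotation sends $v_\tau$ to another basis vector times a phase. We need the following property of these phases.

**(P)** *Suppose that the values in a set $K$ are rotated once each, with arbitrary swaps in between. Then the product of the phases depends only on $K$ and on the initial class. The motif changes by*

$$
\delta'_m-\delta_m=\mathbf 1_K(m)-\mathbf 1_K(m+1),\qquad 1\le m<N. \tag{3.7}
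$$

Equation (3.7) follows from (3.4). By the second relation in (3.2) and by (3.5), the phase of one rotation is unchanged by swaps not involving the first entry. It thus depends only on the class and on the rotated value.

By the third relation in (3.2), two successive rotations of nonconsecutive values can be interchanged without altering the total phase. On the other hand, if $m$ and $m+1$ both lie in $K$, the initial class dictates which of them is rotated first. Any two admissible orders on $K$ therefore differ by interchanges of the former type, and (P) follows.

### 3.3 Eigenstates of the chain

Given an ordered partition $(B_1,\dots,B_r)$ of $\{1,\dots,N\}$, put

$$
|B_1|\cdots|B_r\rangle=\prod_k|B_k|!^{-1/2}\sum_\tau\ \prod_{\substack{i<j\\ \text{in the same block}}}\Big(1+\frac1{\tau_j-\tau_i}\Big)^{1/2}v_\tau . \tag{3.8}
$$

The sum runs over the arrangements that list first the elements of $B_1$, then those of $B_2$, and so on. These vectors have the following properties.

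- Each is a unit vector, because $\prod_{i<j}(1+1/(\tau_j-\tau_i))$ sums to $n!$ over the orderings of $n$ numbers. To see this, antisymmetrize $\prod_{i<j}(\tau_j-\tau_i+1)$.
- Different partitions with the same block sizes give orthogonal vectors.
- Each is symmetric in the variables of every block, since $(\sqrt{1+c},\sqrt{1-c})$ is an invariant vector of the matrix in (3.5).
- Each lies in a single class, since the coefficient vanishes if $m+1$ precedes $m$ within a block.

Directly from (3.8), a block $B$ can be split into a part of size $k$ and its complement:

$$
|\cdots|B|\cdots\rangle=\binom{|B|}{k}^{-1/2}\sum_{\substack{B=A\sqcup A'\\ |A|=k}}\sqrt{f(A',A)}\;|\cdots|A|A'|\cdots\rangle . \tag{3.9}
$$

For a bond vector $s$ we define $|s\rangle=|U|D\rangle$, where $U=\{m:s_m=+\}$ and $D=\{m:s_m=-\}$. There are $\binom Nn$ such vectors with $|U|=n$, so they form an orthonormal basis of the states with $n$ up spins. The class of $|s\rangle$ has motif $\delta(s)$, and (3.6) gives (2.1).

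## 4. A family of rational functions

Let $J$ be a finite set of distinct numbers, each carrying a sign $s_m$. Define

$$
w_J(X)=\prod_{i\in X,\ j\in J\setminus X}\Big(1+\frac{s_is_j}{j-i}\Big),\qquad
Z_J(x_+,x_-)=\sum_{X\subset J}x_+^{|X^+|}x_-^{|X^-|}\,w_J(X).
$$

We denote by $\zeta_J$ the value at $(x_+,x_-)=(-1,-1)$ of $\partial Z_J/\partial x_+$ if $|J^+|\ge|J^-|$, and of $\partial Z_J/\partial x_-$ otherwise. Reversing all the signs merely exchanges $x_+$ and $x_-$.

### 4.1 Recursion relation

Regard $Z_J$ as a function of one point $y\in J^+$. It has at most simple poles, and tends to $(1+x_+)Z_{J\setminus y}$ at infinity. There is no pole at another point of $J^+$, since $Z_J$ is symmetric in these points.

At $v\in J^-$, only the subsets containing exactly one of $y$ and $v$ contribute to the residue. At $y=v$, the factors linking these two points with the others do not depend on the rest of the subset. They multiply to $Q_+(v)$ if $y\in X$ and to $Q_-(v)$ if $v\in X$, where

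$$
Q_\pm(v)=\prod_{k\in J\setminus\{y,v\}}\Big(1\pm\frac{s_k}{k-v}\Big).
$$

Therefore

$$
Z_J=(1+x_+)Z_{J\setminus y}+\sum_{v\in J^-}\frac{x_+Q_+(v)-x_-Q_-(v)}{y-v}\,Z_{J\setminus\{y,v\}} .
$$

For $|J|=2$ we have $Q_+=Q_-=1$. Induction on $|J|$ then gives

$$
Z_J(-1,-1)=0\qquad(J\ne\emptyset). \tag{4.1}
$$

Differentiating the recursion, we obtain $\zeta_{\{y\}}=1$ and $\zeta_{\{y,v\}}=1/(y-v)$. For $|J|\ge3$ and $|J^+|\ge|J^-|$ we obtain

$$
\zeta_J=\sum_{v\in J^-}\frac{Q_-(v)-Q_+(v)}{y-v}\;\zeta_{J\setminus\{y,v\}} . \tag{4.2}
$$

Reflecting the points is equivalent to replacing $X$ by its complement. Together with (4.1), this gives

$$
\zeta_{-J}=(-1)^{|J|+1}\zeta_J . \tag{4.3}
$$

Similar recursions govern the form factors of the one-dimensional Bose gas [20].

### 4.2 Determinant formula

As a rational function of the points of $J$,

$$
Z_J=x_-^{|J^-|}f(J^-,J^+)\,\det_{i,j\in J}\Big(\delta_{ij}+\frac{\kappa_i}{i-j+(s_i+s_j)/2}\Big), \tag{4.4}
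$$

where

$$
\kappa_i=x_+\frac{f(J^+\setminus i,\,i)}{f(J^-,\,i)}\quad(i\in J^+),\qquad
\kappa_i=-\frac1{x_-}\frac{f(i,\,J^-\setminus i)}{f(i,\,J^+)}\quad(i\in J^-).
$$

The singularities of the right-hand side at points a unit distance apart are removable.

To prove (4.4), put $A=X^+$ and $D=J^-\setminus X^-$. Then

$$
w_J(X)=f(J^+\setminus A,A)\,f(D,J^-\setminus D)\,f(A,D)\cdot\frac{f(J^-,J^+)f(D,A)}{f(J^-,A)f(D,J^+)} .
$$

By Cauchy's determinant formula, the principal minor of $1/(i-j+(s_i+s_j)/2)$ on $A\cup D$ equals

$$
(-1)^{|D|}\,\frac{f(A,D)f(D,A)}{\prod_{i\ne j\in A}f(i,j)\prod_{i\ne j\in D}f(i,j)} .
$$

Expanding (4.4) in principal minors therefore reproduces $Z_J$ term by term.

## 5. The generating operator

We introduce the operator

$$
\Gamma(\lambda,\mu)=\prod_{j=1}^N\big(1+\lambda z_j\sigma_j^-+\mu\sigma_j^+\big).
$$

Let $s'$ be obtained from $s$ by reversing the entries in a set $I$. We claim that

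$$
\langle s'|\Gamma(\lambda,\mu)|s\rangle=\gamma\;\lambda^{|I^+|}\mu^{|I^-|}\prod_{i\in I,\ j\notin I}\Big(1+\frac{s_is_j}{j-i}\Big)^{1/2}. \tag{5.1}
$$

Whenever the product is nonzero, rotating the values in $I^+$ takes the class of $s$ to the class of $s'$, and $\gamma$ is the corresponding phase in (P).

To prove this, let $\Gamma_{kl}$ be the coefficient of $\lambda^k\mu^l$. Let $\psi$ and $\psi'$ have $n$ and $n'=n-k+l$ up spins, respectively. We have

$$
(\Phi^k\psi)(\xi)=\xi_{N-k+1}\cdots\xi_N\;\psi(\xi_{N-k+1},\dots,\xi_N,\xi_1,\dots,\xi_{N-k}).
$$

Divide the variables into four consecutive groups, of sizes $n-k$, $l$, $N-n-l$ and $k$. In the product $\bar\psi'\,\Phi^k\psi$, these are respectively the spins that stay up, are raised, stay down, and are lowered. Counting the orderings within each group gives

$$
\langle\psi'|\Gamma_{kl}|\psi\rangle=\left[\binom nk\binom{N-n}l\binom{n'}l\binom{N-n'}k\right]^{1/2}(\psi',\Phi^k\psi). \tag{5.2}
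$$

Now take $\psi=|s\rangle$ and split its two blocks by (3.9). This expands it in vectors $|A|A'|D|D'\rangle$ with $|A|=k$ and $|D|=l$. By (P) and (3.8),

$$
\Phi^k|A|A'|D|D'\rangle=\gamma\,|A'|D|D'|A\rangle .
$$

The last vector occurs in the analogous splitting of $|s'\rangle$ only if $s'$ has its $+$ entries on $A'\cup D$. This forces $A=I^+$ and $D=I^-$. The four binomial coefficients from (3.9) cancel those in (5.2), and we are left with

$$
\gamma\,\big[f(A',A)\,f(D',D)\,f(D,A')\,f(A,D')\big]^{1/2}.
$$

This is (5.1).

The local spins are recovered from $\Gamma$ as follows. On one site,

$$
(1-\lambda z\sigma^--\mu\sigma^+)(1+\lambda z\sigma^-+\mu\sigma^+)=1-\lambda\mu z .
$$

Since the $z_j$ are the $N$-th roots of unity, we also have $\prod_{k\ne j}(1-uz_k)=\sum_{p=0}^{N-1}(uz_j)^p$. Hence

$$
\Gamma(-\lambda,-\mu)\,\partial_\lambda\Gamma(\lambda,\mu)=\sum_{p=1}^{N}(\lambda\mu)^{p-1}\Big(\Sigma_p^--\mu\sum_jz_j^{\,p}\big(\tfrac12+\sigma_j^0\big)\Big), \tag{5.3}
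$$

$$
\Gamma(-\lambda,-\mu)\,\partial_\mu\Gamma(\lambda,\mu)=\sum_{p=0}^{N-1}(\lambda\mu)^{p}\Big(\Sigma_p^+-\lambda\sum_jz_j^{\,p+1}\big(\tfrac12-\sigma_j^0\big)\Big). \tag{5.4}
$$

## 6. Form factors and motifs

Given a bond vector $s$ and a partition $\{1,\dots,N\}=C\sqcup J\sqcup O$, define

$$
W=\prod_{(i,j)\in(C\times J)\cup(J\times O)}\Big(1+\frac{s_is_j}{j-i}\Big)\prod_{(i,j)\in C\times O}\Big(1-\frac1{(j-i)^2}\Big). \tag{6.1}
$$

All the factors are nonnegative.

Let $s\ne s'$ and $J=\{m:s_m\ne s'_m\}$, with the signs on $J$ taken from $s$. By conservation of $S^z$, the operator $\Sigma^\alpha_p$ can connect these two states only if $\alpha=-\sum_{m\in J}s_m$. We assume that this holds.

**Theorem.**

**(R1)** *There is at most one set $K\subset\{1,\dots,N\}$ such that $K\cap J=J^+$ and*

$$
\delta_m(s')-\delta_m(s)=\mathbf 1_K(m)-\mathbf 1_K(m+1),\qquad 1\le m<N. \tag{6.2}
$$

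*The matrix element $\langle s'|\Sigma_p^\alpha|s\rangle$ vanishes unless this set exists and $p\equiv|K| \pmod N$.*

**(R2)** *In that case, with $C=K\setminus J$ and $O$ the complement of $K\cup J$,*

$$
\big|\langle s'|\Sigma_p^\alpha|s\rangle\big|^2=W\,\zeta_J^2 . \tag{6.3}
$$

*For any partition $C\sqcup J\sqcup O$ such that $C\cup J^+$ violates (6.2), the product $W\zeta_J^2$ is zero.*

*The diagonal elements $\langle s|\Sigma_p^0|s\rangle$ vanish for $p\not\equiv0\pmod N$.*

We describe the main consequences before giving the proof.

First, summing (6.2) over a segment shows that *a local spin operator changes the number of 1's in any segment of a motif by at most one*. This holds for every eigenstate.

Second, by (2.1) and (6.2), the change in the eigenvalue $\mathcal E_s$ of $\mathcal H$ is

$$
\omega=\frac{\pi^2}{N^2}\sum_{m\in K}(2m-N-1)-\alpha B . \tag{6.4}
$$

At momentum $2\pi p/N$, with $0\le p\le N$, the dynamical structure factor is therefore supported in

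$$
|\omega+\alpha B|\le\pi^2p(N-p)/N^2
$$

at every temperature.

Third, inserting the basis $|s\rangle$ in the definition of $G^\alpha$ yields

$$
G^\alpha(j,t)=\delta_{\alpha0}\frac{\langle(S^z)^2\rangle}{N^2}+\frac1{N^2\mathcal Z}\sum_se^{-\mathcal E_s/T}\sum_{C\sqcup J\sqcup O}W\,\zeta_J^2\;z_j^{|K|}\,e^{-i\omega t}. \tag{6.5}
$$

Here $K=C\cup J^+$, and the inner sum runs over all partitions with $J\ne\emptyset$ and $\sum_{m\in J}s_m=-\alpha$. Every ingredient of (6.5) is given explicitly by (2.1), (4.4), (6.1) and (6.4). Replacing the Boltzmann weights by any other probability distribution on bond vectors gives the correlation functions of the corresponding stationary state.

*Proof of the theorem.* Equation (6.2) determines $K$ unless the two motifs coincide. If they do, $K$ is either empty or the whole set, and the condition $K\cap J=J^+$ excludes one of these options. This proves uniqueness.

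Suppose that $\alpha\in\{0,-\}$. Take the matrix element of (5.3) between $s'$ and $s$, insert a complete set of states, and apply (5.1) twice. The first factor to act reverses a set $I$, and the second a set $I'$. Since their net effect is to reverse $J$,

$$
I=C\cup X,\qquad I'=C\cup(J\setminus X),
$$

where $C$ is disjoint from $J$ and $X\subset J$. Let $O$ be the complement of $C\cup J$.

Over the two steps, the entries that change from $+$ to $-$ are those of $K=C\cup J^+$, and each does so exactly once. By (P), every nonzero term satisfies (6.2). By uniqueness, a single set $C$ contributes, and by (P) again all its nonzero terms carry the same phase. These terms are proportional to $\lambda^{|K|-1}$, so comparison with (5.3) gives $p=|K|$. This proves (R1). The same argument with $J=\emptyset$ shows that $K$ is empty or the whole set, which proves the statement on diagonal elements.

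We next multiply the radicands of the two factors (5.1). All signs below refer to the initial bond vector $s$.

- A pair $(i,j)\in J\times O$ contributes $1+s_is_j/(j-i)$ once, in the step that reverses $i$.
- A pair $(i,j)\in C\times J$ contributes the same factor once, in the step that does not reverse $j$. If this is the second step, both signs have already been reversed, so their product is unchanged.
- A pair $(i,j)\in C\times O$ contributes in both steps, with opposite values of the sign at $i$. The product is $1-(j-i)^{-2}$.
- A pair $(i,j)\in X\times(J\setminus X)$ contributes $1+s_is_j/(j-i)$ in the first step. In the second step it contributes $1-s_is_j/(i-j)$, which is the same number.

The product of the two square roots is thus $\sqrt W\,w_J(X)$, for every $C$. If $W\zeta_J^2\ne0$, this is nonzero for some $X$, and then $C\cup J^+$ satisfies (6.2). This proves the last assertion of (R2).

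The derivative $\partial_\lambda$ contributes the factor $|I^+|=|C^+|+|X^+|$, and the arguments $(-\lambda,-\mu)$ contribute $(-1)^{|I'|}$. Up to a phase, the matrix element is therefore

$$
\sqrt W\sum_{X\subset J}(-1)^{|X|}\big(|C^+|+|X^+|\big)\,w_J(X)=\sqrt W\,\big(|C^+|\,Z_J(-1,-1)-\zeta_J\big).
$$

By (4.1), this proves (6.3). For $\alpha=+$ the proof is the same, using (5.4) and the factor $|I^-|$. $\square$

**Remark 1.** The motif rule (6.2) holds for every closed $\mathrm{su}(m|n)$ HS chain, including the supersymmetric $t$–$J$ model. The Hilbert space is then the subspace of $\ell^2(\mathcal C)\otimes(\mathbb C^{m|n})^{\otimes N}$ invariant under simultaneous graded permutations. The Hamiltonian acts on the first factor, and motifs label the classes. The Fourier modes of a one-site operator $X$ are $\sum_i\xi_i^{\,p}X_i$.

For $1\le p\le N$ we have, on $\mathcal C$,

$$
\xi_i^{\,p}=(-1)^{p-1}\xi_i\,e_{p-1}(\xi_1,\dots,\widehat{\xi_i},\dots,\xi_N),
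$$

where $e_k$ is the elementary symmetric polynomial. Each monomial on the right is $\Phi^p$ multiplied on both sides by permutations. Permutations preserve the classes, and $\Phi^p$ rotates $p$ distinct values. Hence the motif changes as in (3.7), with $|K|=p$.

## 7. Examples

### 7.1 Two spins

For $N=2$, the singlet has $s=(-,+)$. If $s'=(-,-)$, then $J=K=\{2\}$, $W=2$ and $\zeta_J=1$, so that $|\langle s'|\Sigma_1^-|s\rangle|^2=2$. If $s'=(+,-)$, then $J=\{1,2\}$, $K=\{2\}$ and $W=\zeta_J=1$, so that $|\langle s'|\Sigma^0_1|s\rangle|^2=1$. Both values agree with a direct computation.

### 7.2 The ground state in a magnetic field

Let $N$ be even, and consider $M$ down spins with $0<M<N/2$. Put $\ell=N/2-M$ and $r=N-\ell$. By (2.1), the lowest state of $\mathcal H$ in this sector has $M$ rapidities packed around $N/2$, namely

$$
s=(\underbrace{+,\dots,+}_{\ell},\ \underbrace{-,+,\dots,-,+}_{2M},\ \underbrace{+,\dots,+}_{\ell}).
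$$

Encode the partition by the function $h$ equal to $0,1,2$ on $O,J,C$, respectively. The nearest-neighbor factors of (6.1) show that $W\ne0$ only if $h$ obeys three rules:

- it never jumps by $2$;
- it decreases only between equal signs;
- it increases only between opposite signs.

Thus $h$ is nonincreasing on $[1,\ell]$, nondecreasing on $[\ell,r]$, and nonincreasing on $[r,N]$. In particular, $J\cap[\ell,r]$ is either empty or an interval $[a,b]$ with alternating signs. All other points of $J$ have sign $+$, and we denote them by $y,y'$.

The condition $\sum_{m\in J}s_m=-\alpha$ leaves only the cases in the following table. Here $k=\lfloor(b-a+1)/2\rfloor$ and $c_k=4^{-k}\binom{2k}k$.

| $\alpha$ | $J$ | $c_k\lvert\zeta_J\rvert$ |
|---|---|---|
| $\pm$ | $[a,b]$, both ends of sign $\mp$ | $1$ |
| $0$ | $[a,b]$, ends of opposite signs | $1/2$ |
| $0$ | $[a,b]\cup\{y\}$, both ends $-$ | $\frac12\left\lvert\frac1{y-a}+\frac1{y-b}\right\rvert$ |
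| $-$ | $[a,b]\cup\{y\}$, exactly one end $e$ of sign $-$ | $\frac1{\lvert y-e\rvert}$ |
| $-$ | $[a,b]\cup\{y,y'\}$, both ends $-$ | $\left\lvert\frac{(y-a)(y'-b)+(y-b)(y'-a)-(b-a)}{(y-a)(y-b)(y'-a)(y'-b)}\right\rvert$ |
| $-$ | $\{y\}$ (with $k=0$) | $1$ |

The interval corresponds to a pair of spinons. The points outside $[\ell,r]$ correspond to at most one magnon on each side, since two points on the same side are adjacent and create a single $1$ in the motif. This recovers the excitations listed by Talstra and Haldane [12]. Together with (6.1), the table gives all their weights as products.

To prove the table, set

$$
\varrho(n)=\prod_{d=1}^n\Big(1-\frac{(-1)^d}d\Big)=\begin{cases}1,&n\text{ even},\\ (n+1)/n,&n\text{ odd},\end{cases}
$$

so that $\varrho(1)\varrho(3)\cdots\varrho(2k-1)=1/c_k$. In (4.2), $Q_+(v)=0$ if $v-1$ is a remaining point of sign $+$, and $Q_-(v)=0$ if $v+1$ is one. Hence only the ends of the interval contribute. At an end, the other $n$ points of the interval contribute $\varrho(n)$ to the surviving product.

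Let $A_k$ and $B_k$ be the values of $\zeta$ on the intervals $(+,-,\dots,+)$ and $(+,-,\dots,+,-)$, of lengths $2k+1$ and $2k$. By (4.3), the mirror image of the second interval has $\zeta=-B_k$.

Removing the first point of the first interval gives $A_k=\varrho(2k-1)A_{k-1}$. Thus $A_k=1/c_k$, which is the first row.

In the third row, for $k\ge1$, equation (4.2) gives

$$
\zeta_J=-B_k\Big(\frac1{y-a}+\frac1{y-b}\Big).
$$

Taking $y=a-1$ yields $B_{k+1}=\varrho(2k+1)B_k$. Since $B_1=-1$, we obtain $B_k=-1/(2c_k)$, which proves the second and third rows.

In the fourth row, $\zeta_J=\pm\varrho(2k-1)A_{k-1}/(y-e)$, with the plus sign if $e=b$ and the minus sign if $e=a$. Substituting this in (4.2) gives, for the fifth row with $k\ge1$,

$$
\zeta_J=-\frac1{c_k}\left[\frac{1+1/(y'-a)}{(y-a)(y'-b)}+\frac{1-1/(y'-b)}{(y-b)(y'-a)}\right],
$$

which is the stated expression. The cases with $a=b$ follow at once from (4.2) and its initial values.

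### 7.3 The longitudinal correlation function

We now evaluate $W$ for $\alpha=0$. If the $+$ end of the interval is $\ell$ or $r$, we regard that end as the extra point $y$. There are then two types of terms, both with $\ell<a\le b<r$:

- **Type I.** $J=[a,b]$, with ends of opposite signs.
- **Type II.** $J=[a,b]\cup\{y\}$, with $s_a=s_b=-$ and $y\in[1,\ell]\cup[r,N]$.

Put

$$
g(i)=(i-\ell)(r-i),\qquad G_{ab}=\prod_{i=a}^bg(i)^{s_i}.
$$

All the products below telescope. Besides the formula for $\varrho(n)$, we use

$$
\prod_{u<i\le u'}\ \prod_{v<j\le v'}\Big(1-\frac1{(j-i)^2}\Big)=\frac{(v-u')(v'-u)}{(v-u)(v'-u')}\qquad(u'<v).
$$

Consider first $O=[1,a-1]$, $J=[a,b]$ and $C=[b+1,N]$. The pairs in $C\times O$ give $N(b-a+1)/\big(b(N-a+1)\big)$. The pairs containing a given $i\in J$ give

$$
\frac1{\varrho(i-a)\varrho(b-i)}\times\begin{cases}g(i)\big/\big((i-1)(N-i)\big),&s_i=+,\\ i(N-i+1)\big/g(i),&s_i=-.\end{cases}
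$$

Multiplying these, we obtain

$$
W_0=N(b-a+1)\,c_k^2\,G_{ab}\,\eta .
$$

Here $\eta=1$ if both ends have sign $-$. For type I, $\eta=1/\big(u(N-u)\big)$, where $u=a-1$ if $s_a=+$ and $u=b$ if $s_b=+$.

For type II with $y\le\ell$, the set $[1,y-1]$ moves from $O$ to $C$, and $y$ moves to $J$. Consider the pairs between $[1,y]$ and $[a,b]$, those between $[1,y]$ and $[b+1,N]$, and those inside $[1,a-1]$. Their contributions are multiplied respectively by

$$
\frac{(a-y)(b-y)}{(a-1)b},\qquad\frac{b(r-y)}{N(b+1-y)},\qquad\frac{(a-1)(\ell-y)}{a-1-y}.
$$

For $y\ge r$, the set $[y+1,N]$ moves from $C$ to $O$. The corresponding three factors are

$$
\frac{(y-a)(y-b)}{(N-a+1)(N-b)},\qquad\frac{(N-a+1)(y-\ell)}{N(y-a+1)},\qquad\frac{(N-b)(y-r)}{y-b-1}.
$$

When $y=\ell=a-1$ or $y=r=b+1$, the ratio $0/0$ stands for an empty product and equals $1$. Combining these results with the table, we arrive at

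$$
W\zeta_J^2=\frac{N(b-a+1)\,G_{ab}}{4u(N-u)}\qquad\text{(type I)}, \tag{7.1}
$$

$$
W\zeta_J^2=\frac{(b-a+1)\,G_{ab}\,(y-\ell)(y-r)(2y-a-b)^2}{4(y-a)(y-b)(y-a+1)(y-b-1)}\qquad\text{(type II)}. \tag{7.2}
$$

As a check, take $N=6$ and $M=2$. The weights (7.1) are $\frac49,\frac12$, and the nonzero weights (7.2) are $\frac23,\frac19,\frac23,\frac59,\frac{16}9,\frac{16}9,\frac32$. They add up to $8=N^2/4-(S^z)^2$, as the on-site sum rule requires.

Now let $N\to\infty$ with $2M/N\to\nu\in(0,1)$, keeping $j$ and $t$ fixed. We claim that the longitudinal correlation function of the ground state converges to

$$
\begin{aligned}
G^0(j,t)={}&\frac{(1-\nu)^2}4+\frac1{32}\iint_{[-\nu,\nu]^2}\frac{|x_1-x_2|}{1-x_1^2}\sqrt{\frac{\nu^2-x_1^2}{\nu^2-x_2^2}}\;e^{i\Theta(1)}\,dx_1dx_2\\
&+\frac1{128}\int_{\nu<|x|<1}dx\iint_{[-\nu,\nu]^2}\frac{|x_1-x_2|\,(x^2-\nu^2)}{\sqrt{(\nu^2-x_1^2)(\nu^2-x_2^2)}}\Big(\frac1{x-x_1}+\frac1{x-x_2}\Big)^2e^{i\Theta(x)}\,dx_1dx_2,
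\end{aligned}\tag{7.3}
$$

where

$$
\Theta(x)=\pi j\Big(x-\frac{x_1+x_2}2\Big)-\frac{\pi^2t}4\Big(x^2-\frac{x_1^2+x_2^2}2\Big).
$$

To prove this, rescale $a,b,y$ by $m\mapsto2m/N-1$ to obtain $x_1,x_2,x$. For type I, let $x_1$ correspond to the $+$ end. The spacing is $4/N$ in $x_1$ and $x_2$, and $2/N$ in $x$. The set $K$ contains all of $C$ and every other point of $[a,b]$. By (6.4), the phase in (6.5) therefore tends to $e^{i\Theta(1)}$ for type I and to $e^{i\Theta(x)}$ for type II.

By Wallis's estimate, the ratio of $G_{ab}$ to $g(a)^{s_a/2}g(b)^{s_b/2}$ is uniformly bounded, and it tends to $1$ when $a-\ell$ and $r-b$ tend to infinity. Thus (7.1) and (7.2) give Riemann sums for the two integrals in (7.3).

It remains to control the singularities. The weight (7.1) is at most a constant times $(\nu^2-x_2^2)^{-1/2}$, with $\nu$ standing for $2M/N$ at finite $N$. The weight (7.2) is at most $N(b-a+1)G_{ab}/\operatorname{dist}(y,[a,b])$. After rescaling, both bounds are integrable, since the integral over $x$ produces only a logarithm. As $a-\ell$, $r-b$ and $\operatorname{dist}(y,[a,b])$ are all at least $1$, each bound is comparable to its average over the corresponding lattice cell. The Riemann sums therefore converge, which proves (7.3).

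**Remark 2.** As $\nu\to1$, formula (7.3) reduces to that of Haldane and Zirnbauer [9]. The integrand of the triple integral is that of the density correlations of the Sutherland model at coupling $2$ [21], in agreement with [12, 13]. The lattice enters through the cutoff $|x|<1$ and through the double integral, which together extend the formula to all momenta.

## 8. Conclusions and outlook

We have shown that the bond vectors which label the spectrum of the spin $1/2$ HS chain also determine its form factors. The squared matrix element between any two basis states is given by (6.3), and the two-spin dynamical correlation functions at any temperature and field by (6.5). For the ground state in a field, every weight reduces to a product, and the longitudinal correlation function has the thermodynamic limit (7.3).

Two problems remain open. First, at positive temperature (6.5) is an exact formula for each finite $N$, but we have not evaluated its limit as $N\to\infty$. The long-range factors in $W$ prevent a direct use of the transfer matrices of [7, 8]. Second, for the supersymmetric chains we have proved only the selection rule, and we have not treated the open chain of [6]. In the open case $\Phi$ should be replaced by the two boundary reflections of the $BC_N$ affine Weyl group, and it would be interesting to find the corresponding form of $\Gamma$ in terms of extended motifs.
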